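# Regularization by nonlinearity for Markov chain models with time-varying parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on irregular functionals of a locally stationary Markov model rests on three properties: mixing, approximation of the marginal law by an invariant probability in total variation, and smoothness of that probability in time. For autoregressive models they have been derived from a noise density, assumed to be $k$ times differentiable if $k$ derivatives are wanted. We show that nonlinear models need no density at all. If the dynamics is smooth, stable, invertible and satisfies a Lie bracket condition, all three properties hold, with derivatives of every order, for any noise that has finite moments and charges no set of Hausdorff dimension zero. Geometric ergodicity holds under weaker assumptions. The conclusions fail for linear models and for two-point noise. The main step is a Hörmander-type smoothing theorem for averages over fractal measures, which we deduce from Bourgain's sum-product estimate.

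## 1 Introduction

Let $F:[0,1]\times\mathbb R^d\times\mathbb R\to\mathbb R^d$ be smooth, that is $C^\infty$, and let $(\varepsilon_t)$ be i.i.d. with law $\mu$. The recursion
$$X_{n,t}=F(t/n,X_{n,t-1},\varepsilon_t),\qquad 1\le t\le n, \tag{1}$$
is the basic example of a locally stationary Markov model (Dahlhaus, 1997; Truquet, 2019). We write $Q_u(x,\cdot)$ for the law of $F(u,x,\varepsilon_1)$ and $\pi_u$ for the invariant probability of $Q_u$. We take $X_{n,0}\sim\pi_0$ and denote by $\pi_t^{(n)}$ the law of $X_{n,t}$. For a function $V\ge1$ and a signed measure $\zeta$, we set $\|\zeta\|_V=\int V\,d|\zeta|$.

Suppose that one wants to estimate $u\mapsto\int f\,d\pi_u$ for a function $f$ that is only measurable, such as an indicator. Kernel smoothing works when three properties hold.

- **(P1)** The array is geometrically $\beta$-mixing.
- **(P2)** $\|\pi_t^{(n)}-\pi_u\|_V\le C(|u-t/n|+1/n)$.
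- **(P3)** The map $u\mapsto\pi_u$ is $k$ times continuously differentiable for $\|\cdot\|_V$.

Our starting point is Truquet (2020), where (P3) is proved when the transition density has $k$ derivatives in $u$. For an autoregression this requires $k$ derivatives of the noise density, as in Ferré, Hervé and Ledoux (2013). The derivative processes of Dahlhaus, Richter and Wu (2019) need no assumption of this kind, but they only handle smooth functions $f$. The same is true of the recent results of Fu (2026) on iterated function systems.

Truquet (2020, Section 6.2) describes this as a trade-off: one needs regularity either of $f$ or of the noise. The trade-off is already present in (P1). The available criteria for such models require an absolutely continuous component in $\mu$ (Mokkadem, 1990; Francq and Zakoïan, 2006; Meyn and Tweedie, 2009), and Andrews (1984) showed that some condition on $\mu$ is necessary.

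We prove that nonlinearity removes this trade-off. Consider for instance
$$X_{n,t}=g(t/n,X_{n,t-1})+\sigma(t/n)\varepsilon_t,$$
where $g$ and $\sigma>0$ are smooth, $\sup|\partial_yg|<1$, and each $g(u,\cdot)$ is real analytic and not affine. Our results give the following.

1. (P1) holds as soon as $\mu$ has a moment of some positive order and is not carried by a set of Hausdorff dimension zero.
2. Suppose also that $|\partial_yg|$ is bounded below, that the derivatives of $\partial_yg$ are bounded, and that $\mu$ has all its moments and charges no set of dimension zero. Then (P2) holds, and (P3) holds for every $k$.

The second statement covers uniform and exponential noise, any other density with all its moments, and singular laws such as the Cantor measure. In the last case $Q_u(x,\cdot)$ and $Q_v(x,\cdot)$ can be mutually singular, so perturbation theorems stated in $V$-norms do not apply to $Q_u$.

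Nonlinearity is what produces the regularity. Take Cantor noise and $g(u,y)=y/3+u+c\sin y$. For $0<c<1/3$, the chain is geometrically mixing and $u\mapsto\pi_u$ is $C^\infty$ in total variation. For $c=0$, the chain is not $\beta$-mixing and $u\mapsto\pi_u$ is nowhere differentiable.

These results come from Theorem 1, which states that averaging over a measure of arbitrarily small positive dimension gains Sobolev regularity when long Lie brackets of the noise directions span the space. The closest earlier results known to us are the following.

- Christ, Nagel, Stein and Wainger (1999) proved such a gain for averages with smooth densities. We borrow their idea of iterating $T^*T$ to produce brackets.
- Zmarrou and Homburg (2007) proved smooth dependence of stationary densities for random diffeomorphisms of compact manifolds, when the noise has a density that is smooth on its support.
- Benoist and de Saxcé (2016) showed that measures of large dimension on a perfect Lie group have smooth convolution powers. Bourgain (2012) constructed finitely supported measures on $SL_2(\mathbb R)$ whose stationary laws have regular densities. Both works rely on a finite-dimensional group.

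Our vector fields are those of discrete-time control theory (Jakubczyk and Sontag, 1990). The arithmetic input is the estimate of Bourgain (2010) for multiplicative convolutions, whose use for nonlinear phases goes back to Bourgain and Dyatlov (2017). We know of no earlier proof of (P1), (P2) or (P3) for a general class of autoregressions with singular continuous noise. We do not treat purely discrete noise, for which the conclusions are false in general.

Section 2 proves the smoothing theorem. Section 3 deals with ergodicity and mixing, and Section 4 with local stationarity and differentiability. Examples and a counterexample are given in Section 5. Three auxiliary lemmas are placed in the Appendix.

## 2 A smoothing property of the transition operator

A finite measure $\nu$ on $\mathbb R$ is called *$\alpha$-Frostman*, with $0<\alpha\le1$, if it has compact support and $\nu(I)\le C|I|^\alpha$ for all intervals $I$. We denote by $H^s$ the $L^2$ Sobolev space of order $s$ on $\mathbb R^d$.

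Let $G(w,x,a)$ be a smooth map from $\mathbb R^D\times\mathbb R^d\times\mathbb R^q$ to $\mathbb R^d$. Here $w$ is a parameter, $x$ a state and $a$ a vector of noise values. Where $D_xG$ is invertible, we set
$$Y_i=(D_xG)^{-1}\partial_{a_i}G,\qquad 1\le i\le q.$$
These are vector fields in $x$, with $(w,a)$ held fixed. A *bracket of length $k$* is a field $[Y_{i_k},[\dots,[Y_{i_2},Y_{i_1}]\dots]]$. By the Jacobi identity, every iterated bracket of $k$ of the $Y_i$ is a linear combination of such fields.

**Definition 1.** The point $(w,x,a)$ is *$(k,k')$-regular* if $D_xG$ is invertible there and the brackets of lengths between $k$ and $k'$ span $\mathbb R^d$ at $x$. It is *regular* if, for every $k$, it is $(k,k')$-regular for some $k'$.

The $(k,k')$-regular points form an open set. On a compact set of regular points, one can therefore choose $k'$ as a function of $k$ only.

Let $W\subset\mathbb R^D$ be compact, let $\chi\in C_c^\infty(\mathbb R^d)$ be real, and put
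$$T_wf(x)=\chi(x)\int f\big(G(w,x,a)\big)\,\nu(da).$$

**A1** We have $\nu=\nu_1\otimes\dots\otimes\nu_q$, where each $\nu_i$ is $\alpha$-Frostman.

**A2** Every point of $W\times\operatorname{supp}\chi\times\operatorname{supp}\nu$ is $(k_0,k_1)$-regular.

**Theorem 1.** *For every $\alpha\in(0,1]$ there is an integer $k_0=k_0(\alpha)$, and for every $k_1\ge k_0$ there is $\delta=\delta(\alpha,k_1)>0$, such that **A1–A2** imply*
$$\sup_{w\in W}\|T_w\|_{H^s\to H^{s+\delta}}<\infty\qquad\text{for all }s\in\mathbb R.$$

**Notes**

1. It is not enough that the $Y_i$ span the space. For $G=x+a$ and the Cantor measure, $T$ is a Fourier multiplier, cut off by $\chi$, whose symbol does not tend to zero.
2. Positive dimension cannot be weakened to absence of atoms. Composing finitely many smoothing operators turns a Dirac mass into a density. This is impossible if the noise is carried by a compact set of box dimension zero.

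**Proof of Theorem 1.** Let $k_*$ and $\eta$ be given by Lemma 3 for $\gamma=\alpha/2$. Set $M=6/\alpha$ and $\vartheta=1/(4Mk_*)$. Choose $k_0>k_*$ such that
$$\Big(1-\frac1{2M}\Big)^{k_0-k_*}\le\frac{\vartheta}{4}.$$
Below, $c>0$ is an exponent that depends only on $\alpha$ and $k_1$, and $C$ does not depend on $N$, $w$ or $f$. Both may change from line to line. We write $T=T_w$, and $(\cdot,\cdot)$ for the inner product of $L^2$.

*1. Reductions.* By compactness and a partition of unity, we may assume that $W$, $\operatorname{supp}\chi$ and $\operatorname{supp}\nu$ lie in small neighborhoods of $w_0$, $x_0$ and $a_0$, where $(w_0,x_0,a_0)$ is $(k_0,k_1)$-regular. The size of these neighborhoods is fixed in step 2. We may also assume that the $\nu_i$ are probabilities.

Let $A$ be the affine map tangent to $G(w_0,\cdot,a_0)$ at $x_0$. Multiply $G-A$ by a cutoff in $x$ at a small scale around $x_0$. Then, for $(w,a)$ near $(w_0,a_0)$, the map $G_a=G(w,\cdot,a)$ is a diffeomorphism of $\mathbb R^d$ equal to $A$ outside a fixed ball. In particular, $T$ is bounded on every $H^t$.

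It suffices to prove that, for large $N$,
$$\|Tf\|_2\le CN^{-c}\|f\|_2\quad\text{if }\operatorname{supp}\hat f\subset\{N\le|\xi|\le2N\}. \tag{2}$$
Indeed, for such $f$ and any real $t$, we then have
$$\|Tf\|_{H^t}^2\le\|Tf\|_2\|Tf\|_{H^{2t}}\le CN^{2t-c}\|f\|_2^2 .$$
Taking $t=s+c/4$ and summing over dyadic $N$ gives the theorem with $\delta=c/4$.

*2. Iterated differences.* Fix $\xi_0$ with $1\le|\xi_0|\le2$, and let $y_0=G(w_0,x_0,a_0)$. At $(w_0,a_0)$, the map $G_{a_0}$ sends $Y_i$ to $\tilde Y_i=(\partial_{a_i}G)\circ G_{a_0}^{-1}$, and it preserves brackets. Hence there is a bracket
$$B=[\tilde Y_{i_k},[\dots,[\tilde Y_{i_2},\tilde Y_{i_1}]\dots]],\qquad k_0\le k\le k_1,$$
such that $\xi_0\cdot B(y_0)\ne0$. For $a^j,\bar a^j\in\mathbb R^q$ near $a_0$, put
$$H=\Phi_k\circ\dots\circ\Phi_1,\qquad \Phi_j=G_{a^j}\circ G_{\bar a^j}^{-1}.$$
Let $b_j$ be the coordinate of index $i_j$ of $a^j$. All other coordinates of the $a^j$ and $\bar a^j$ are called *passive*.

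Introduce new variables $b_1',\dots,b_k'$. Define $H_0=H$ and
$$H_j=H_{j-1}\circ(H_{j-1}')^{-1},$$
where $H'_{j-1}$ is $H_{j-1}$ with $b_j$ replaced by $b'_j$. By induction, $H_j$ is the identity whenever $b_i=b_i'$ for some $i\le j$. Hadamard's lemma gives
$$H_k(y)=y+p\,Z(y,b,b'),\qquad p=\prod_{j=1}^k(b_j-b_j'). \tag{3}$$
The function $Z$ is smooth in all variables, including $w$ and the passive ones, and has compact support in $y$.

We compute $Z$ on the diagonal. At $b_1=b_1'$ we have $\partial_{b_1}H_1=S$, where $S=(\partial_{b_1}H)\circ H^{-1}$. For $j\ge2$, both $H_{j-1}$ and $H_{j-1}'$ are the identity at $b_1=b_1'$, so that
$$\partial_{b_1}H_j=\partial_{b_1}H_{j-1}-\partial_{b_1}H_{j-1}'$$
there. Thus $\partial_{b_1}H_k$ is the ordinary iterated difference of $S$ in $b_2,\dots,b_k$, and
$$Z(\cdot,b,b)=\partial_{b_2}\cdots\partial_{b_k}S.$$

Now take $w=w_0$, and give $b_1$ and the passive variables their values at $a_0$. Then $S=(\Phi_k)_*\cdots(\Phi_2)_*\tilde Y_{i_1}$. At $a^j=a_0$, the derivative in $b_j$ of the push-forward $(\Phi_j)_*$ is $-[\tilde Y_{i_j},\cdot\,]$. At the base point we therefore get $Z=(-1)^{k-1}B$.

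By continuity, there are balls $\Xi$ centered at $\xi_0$ and $O$ centered at $y_0$ such that
$$|\xi\cdot Z(y,b,b')|\ge1/C\qquad\text{for }\xi\in\Xi,\ y\in O, \tag{4}$$
when all the other variables are close to their base values.

Let $\Xi_0$ be the ball concentric with $\Xi$ and of half its radius. Finitely many such balls cover $\{1\le|\xi|\le2\}$, and we intersect the corresponding neighborhoods. Choose a smooth $0\le\tilde\chi\le1$, compactly supported in $O$ and equal to $1$ near $y_0$. Shrink the neighborhoods of step 1 so that $\tilde\chi\circ G=1$ on them.

It is now enough to prove (2) when $\hat f$ is supported in $N\Xi_0$ and $\|f\|_2=1$. Setting $g=\tilde\chi f$, we have
$$Tf=Tg,\qquad\|g\|_2\le1,\qquad\|\nabla g\|_2\le CN.$$

*3. Choice of scales.* For a diffeomorphism $\Phi$, let $U_\Phi g=(g\circ\Phi)\,|\det D\Phi|^{1/2}$. This operator is unitary. The spectral theorem, together with a change of variables in $T^*$, gives
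$$\|Tg\|_2^{2k}\le\big((T^*T)^kg,g\big)=\mathbb E\,(\omega\,U_Hg,g). \tag{5}$$
Here the $a^j$ and $\bar a^j$ are independent with law $\nu$. The amplitude $\omega$ is a function of $y$ and of these variables, and it is bounded with bounded derivatives. We condition on the passive variables. All bounds below are uniform in them.

Put $h=N^{-\vartheta}$. We decompose the laws of $b_1,\dots,b_k$ one after the other by Lemma 2. Let $r_j$ be the length of the interval that carries the piece selected for $b_j$.

- For $j\le k_*$ we use $\tau=h$, so that $h^M\le r_j\le h$.
- For $j\ge k_*$ we set $D_j=Nh^{1/4}r_1\cdots r_j$. If $j<k$, we decompose the law of $b_{j+1}$ with $\tau=D_j^{-1/(2M)}$.

The choice of $\vartheta$ gives $N^{1/2}\le D_{k_*}\le N$, and Lemma 2 gives
$$D_j^{1/2}\le D_{j+1}\le D_j^{1-1/(2M)} .$$
Hence every $D_j$ is at least $N^{2^{-k}}$, and every $\tau$ that we use is at most $N^{-c}$. Since $k\ge k_0$, we also have $D_k\le h^{-1/4}$. Consequently,
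$$\Lambda:=Nr_1\cdots r_k\in[h^{-1/4},h^{-1/2}]. \tag{6}$$

Up to a remainder of mass $kN^{-c}$, the law of $(b_1,\dots,b_k)$ is thus a mixture of products $\lambda_1\otimes\dots\otimes\lambda_k$ that satisfy (6). Each $\lambda_j$ is a probability on an interval of length $r_j\le N^{-c}$, with
$$\lambda_j(I)\le(|I|/r_j)^{\gamma}\quad\text{for all intervals }I.$$
On the support of such a product, $\omega$ is independent of $b$ up to an error $CN^{-c}$. By (5), it remains to show that
$$\|\mathbb E\,U_Hg\|_2\le CN^{-c}, \tag{7}$$
where from now on the $b_j$ and $b'_j$ are independent with laws $\lambda_j$.

*4. Cauchy–Schwarz.* Let $\theta_j=\mathbb E\,(U_{H_j}g,g)$ for $1\le j\le k$. Since $(U_\Phi g,U_\Psi g)=(U_{\Phi\circ\Psi^{-1}}g,g)$, we have
$$\theta_j=\mathbb E\,\big\|\mathbb E_{b_j}U_{H_{j-1}}g\big\|_2^2,$$
where $\mathbb E_{b_j}$ integrates over $b_j$ only. Jensen's inequality gives $\|\mathbb E\,U_Hg\|_2^2\le\theta_1$. Together with $\|g\|_2\le1$, it also gives $\theta_{j-1}^2\le\theta_j$ for $j\ge2$. Therefore
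$$\|\mathbb E\,U_Hg\|_2^{2^k}\le\theta_k. \tag{8}$$

*5. Estimate of $\theta_k$.* The variables $t_j=(b_j-b_j')/r_j$ are independent, lie in $[-1,1]$, and satisfy $\mathbb P(t_j\in I)\le|I|^\gamma$. In (3) we have
$$p=\frac\Lambda N\,t_1\cdots t_k,\qquad |p|\le\frac{h^{-1/2}}{N}.$$

Choose a real $\psi\in C_c^\infty(\mathbb R^d)$ such that the functions $\psi_m(y)=\psi(y/h-m)$, $m\in\mathbb Z^d$, satisfy $\sum_m\psi_m^2=1$. Put $g_m=\psi_mg$. Let $z_m$ be the value of $Z$ at $y=hm$ when, for each $j\le k_*$, both $b_j$ and $b_j'$ are replaced by a fixed point of the $j$-th interval. Then $|Z-z_m|\le Ch$ on $\operatorname{supp}\psi_m$. We claim that
$$(U_{H_k}g,g)=\sum_m\int g_m(y+pz_m)\,\overline{g_m(y)}\,dy+O(h^{1/2}). \tag{9}$$
There are three errors to consider.

- Removing the Jacobian costs $C|p|$.
- On $\operatorname{supp}\psi_m$, we replace $g(y+pZ)$ by $g(y+pz_m)$ and integrate $\nabla g$ along the segment joining the two points. The intermediate maps are injective, have Jacobian at least $1/2$, and move points by less than $h$. By bounded overlap, the total cost is at most $C|p|h\|\nabla g\|_2\le Ch^{1/2}$.
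- Replacing one factor $\psi_m(y)$ by $\psi_m(y+pz_m)$ costs $C|p|/h\le Ch^{1/2}$.

This proves (9). By Plancherel's theorem, the sum in (9) equals
$$\sum_m\int e^{ip\,\xi\cdot z_m}\,|\hat g_m(\xi)|^2\,d\xi .$$

Suppose first that $\xi\in N\Xi$. If $g_m\ne0$ and $N$ is large, then $hm\in O$, so (4) applies to $z_m$. Condition on the $b_j$ and $b_j'$ with $j>k_*$, which determine $z_m$. Lemma 3 then gives
$$\big|\mathbb E\,e^{ip\,\xi\cdot z_m}\big|\le C\,\mathbb E\big(\Lambda|t_{k_*+1}\cdots t_k|\big)^{-\eta}\le C\Lambda^{-\eta}\le Ch^{\eta/4},$$
because $\eta<\gamma$. Since $\sum_m\|g_m\|_2^2\le1$, these frequencies contribute at most $Ch^{\eta/4}$ to $\theta_k$.

For the other frequencies, let $\Pi$ be convolution with $N^dK(N\cdot)$, where $\hat K$ is smooth, supported in $\Xi$, and normalized so that $\Pi f=f$. Then
$$(I-\Pi)g_m(y)=\int N^dK(Nz)\big[(\psi_m\tilde\chi)(y)-(\psi_m\tilde\chi)(y-z)\big]f(y-z)\,dz.$$
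The map $y\mapsto(\psi_m\tilde\chi(y))_m$ is Lipschitz into $\ell^2$, with constant $C/h$. Young's inequality yields
$$\sum_m\int_{\xi\notin N\Xi}|\hat g_m|^2\le\sum_m\|(I-\Pi)g_m\|_2^2\le C(hN)^{-2}.$$

We have shown that $\theta_k\le CN^{-c}$. By (8), this proves (7), and hence (2). $\square$

## 3 Geometric ergodicity and mixing

We return to model (1) and fix a block length $\ell\ge1$. From now on, $G(w,x,a)$ is the state reached from $x$ after $\ell$ steps with parameters $w=(u_1,\dots,u_\ell)$ and noise values $a=(a_1,\dots,a_\ell)$. We write $(u,x,a)$ for $((u,\dots,u),x,a)$.

A *trajectory* is a sequence $x_t=F(u,x_{t-1},a_t)$. Its *blocks* are the points $(u,x_{i\ell},(a_{i\ell+1},\dots,a_{i\ell+\ell}))$, $i\ge0$.

**B1** There are a continuous function $V\ge1$ with compact sublevel sets and constants $\lambda\in(0,1)$ and $b$ such that $Q_uV\le\lambda V+b$ for all $u$.

**B2** For each $u$ there is a point $x_u$ with the following property. For every compact set $K$ and every open set $O\ni x_u$, some integer $m$ satisfies $\inf_{x\in K}Q_u^m(x,O)>0$.

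**B3** There is a nonzero $\alpha$-Frostman measure $\nu\le\mu$ with the following property. For each $u$, there are an integer $k_1$ and a trajectory from $x_u$, with noise values in $\operatorname{supp}\nu$, all but finitely many of whose blocks are $(k_0(\alpha),k_1)$-regular.

**Theorem 2.** *Under **B1–B3**, there are $C,\epsilon_0>0$ and $\rho\in(0,1)$ such that*
$$\|\zeta Q_{u_1}\cdots Q_{u_j}\|_V\le C\rho^j\|\zeta\|_V \tag{10}$$
*whenever $\zeta(\mathbb R^d)=0$ and $|u_{i+1}-u_i|\le\epsilon_0$ for all $i$. In particular, each $Q_u$ has a unique invariant probability, the family $\{Q_u\}$ is simultaneously $V$-uniformly ergodic, and (P1) holds uniformly in $n$.*

**Notes**

1. By Lemma 1, a nonzero Frostman measure $\nu\le\mu$ exists as soon as $\mu$ is not carried by a set of Hausdorff dimension zero.
2. Assumption **B2** holds if $F(u,\cdot,a)$ is a strict contraction for some $a\in\operatorname{supp}\mu$. One takes for $x_u$ its fixed point.

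**Proof of Theorem 2.**

*1. A minorization near one point.* Fix $u$ and consider the trajectory given by **B3**. For an open set $O$, the map
$$(u_1,\dots,u_m,x)\mapsto Q_{u_1}\cdots Q_{u_m}(x,O)$$
is lower semicontinuous. Hence every point of the trajectory has the property stated in **B2**. We may therefore discard the first blocks and assume that all blocks are $(k_0,k_1)$-regular. Let $x'$ be the new starting point.

Take $s>d/2+1$ and an integer $L\ge2s/\delta$. For $i\le L$, choose a cutoff $0\le\chi_i\le1$ equal to $1$ at the starting point of the $i$-th block, and restrict $\nu^{\otimes\ell}$ to a small cube centered at the noise values of this block. If the supports are small enough, Theorem 1 applies to the resulting operators $T^{(i)}_{w_i}$, for $w_i$ near $(u,\dots,u)$.

The product $T^{(1)}_{w_1}\cdots T^{(L)}_{w_L}$ is then bounded from $H^{-s}$ to $H^s$, uniformly in $w=(w_1,\dots,w_L)$. The map $y\mapsto\delta_y$ is bounded and Lipschitz into $H^{-s}$. So the product has a kernel $p_w(x,y)$ that is bounded and Lipschitz, uniformly in $w$. This kernel is weakly continuous in $w$, hence jointly continuous in $(w,x,y)$.

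The measure $p_w(x,y)\,dy$ is nonnegative and is dominated by the corresponding product of $L\ell$ transition kernels. Its mass is positive at $x=x'$ when all parameters equal $u$. It follows that $p_w(x,y)$ is bounded below for $w$ near $(u,\dots,u)$, $x$ in a neighborhood of $x'$, and $y$ in some ball.

*2. Contraction.* Let $K=\{V\le R\}$ with $R>2b/(1-\lambda)^2$. By step 1, **B2** and lower semicontinuity, there are an integer $m$ and a neighborhood $I_u$ of $u$ such that all products $P$ of $m$ kernels with parameters in $I_u$ satisfy a common minorization on $K$. These products also satisfy $PV\le\lambda V+b/(1-\lambda)$.

Theorem 1.3 of Hairer and Mattingly (2011) states that, under such drift and minorization conditions, $P$ is a strict contraction on measures of total mass zero for a norm $\|\cdot\|_{1+\beta V}$. Both $\beta>0$ and the contraction factor depend only on the constants in the two conditions. This gives (10) for sequences in $I_u$.

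By compactness of $[0,1]$, there is $\epsilon_1>0$ such that (10) holds, with common constants, for all sequences of diameter at most $\epsilon_1$. Choose $j_0$ with $C\rho^{j_0}\le1/2$ and set $\epsilon_0=\epsilon_1/j_0$.The statements on invariant probabilities follow from (10) for constant sequences. Since $\mathbb E\,V(X_{n,t})\le b/(1-\lambda)$, the Markov property and (10) give (P1) for $n\ge1/\epsilon_0$. Smaller values of $n$ only affect the constant. $\square$

## 4 Local stationarity and regularity of the invariant probability

### 4.1 Main result

Write $\langle x\rangle=1+|x|$, where $|\cdot|$ is the norm that appears in **C2** below.

**C1** The law $\mu$ charges no set of Hausdorff dimension zero.

**C2** For $u\in[0,1]$ and $a\in\operatorname{supp}\mu$, the map $F(u,\cdot,a)$ is a diffeomorphism of $\mathbb R^d$. For these $(u,a)$ and all $x$:

- the matrix $(D_xF)^{-1}$ and each derivative $\partial_u^j\partial_x^\gamma F$ with $|\gamma|\ge1$ are bounded;
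- $|\partial_u^jF|\le C_j(1+|x|+|a|)$ for each $j$;
- $|F(u,x,a)|\le\kappa|x|+C(1+|a|)$ for some norm and some $\kappa<1$.

**C3** Every point of $[0,1]\times\mathbb R^d\times(\operatorname{supp}\mu)^\ell$ is regular.

For integers $s,m\ge0$, let $\mathcal B_{s,m}$ be the weighted Sobolev space with norm
$$\|f\|_{s,m}=\sum_{|\gamma|\le s}\big\|\langle\cdot\rangle^m\,\partial^\gamma f\big\|_2 .$$

**Theorem 3.** *Assume **B2** and **C1–C3**. For all integers $k,s,r\ge1$ there is $p$, depending only on $k,s,r,d,\ell$ and the bounds in **C2**, such that $\mathbb E|\varepsilon_1|^p<\infty$ implies the following.*

1. *Each $\pi_u$ has a density $f_u$, and $u\mapsto f_u$ is $k$ times continuously differentiable from $[0,1]$ to $\mathcal B_{s,r}$.*
2. *Properties (P1), (P2) and (P3) hold with $V=\langle\cdot\rangle^r$.*

*If $\mu$ has all its moments, then $(u,y)\mapsto f_u(y)$ is $C^\infty$.*

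**Notes**

1. No uniformity at infinity is required in **C3**, and no contraction is required in **C2**.
2. Theorem 3 concerns the law of the state vector. For singular noise it cannot be extended to the joint law of two consecutive states. If $F=g(x)+u+a$, this joint law determines the law of $X_1-g(X_0)$, which is a translate of $\mu$, and translation of a singular measure is not continuous in total variation.
3. Truquet (2020) obtains all finite-dimensional distributions and allows discontinuous regression functions, at the price of a smooth noise density. Neither result contains the other.

**Proof of Theorem 3.** By **C2** and convexity, **B1** holds for $V=\langle\cdot\rangle^j$ whenever $1\le j\le p$. Trajectories driven by bounded noise are bounded, so **C1** and **C3** give **B3**. Thus (10) holds for each of these functions $V$, and (P1) follows.

*1. Transfer operators.* Let $G_{u,a}=G(u,\cdot,a)$ and $\langle a\rangle=1+\sum_i|a_i|$. Define
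$$L_{u,a}f=(f\circ G_{u,a}^{-1})\,|\det DG_{u,a}^{-1}|,\qquad P_u=\int L_{u,a}\,\mu^{\otimes\ell}(da).$$
Then $P_u$ is the action of $Q_u^\ell$ on densities. By the chain rule and **C2**,
$$\|L_{u,a}f\|_{s,m}\le C_s\Big(\sup_{x\in\operatorname{supp}f}\frac{\langle G_{u,a}x\rangle}{\langle x\rangle}\Big)^m\|f\|_{s,m},\qquad\langle G_{u,a}x\rangle\le\kappa\langle x\rangle+C\langle a\rangle. \tag{11}$$
The constant $C_s$ does not depend on $m$, because the weight is never differentiated.

Each derivative in $u$ costs at most one derivative of $f$ and one factor $\langle x\rangle\langle a\rangle$. Therefore
$$\|\partial_u^jL_{u,a}f\|_{s,m}\le C\langle a\rangle^{m+j}\|f\|_{s+j,m+j}.$$
If $m+j\le p$, the derivative $P_u^{(j)}$ is thus bounded from $\mathcal B_{s+j,m+j}$ to $\mathcal B_{s,m}$, uniformly in $u$. Taylor's formula for $u\mapsto P_u$ holds on $C_c^\infty$ and extends by density. Its remainder after order $j-1$ is $O(|h|^j)$ between these two spaces, for an increment $h$.

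*2. A Lasota–Yorke inequality.* We show that for each $s$ there is $m_0(s)$ such that, if $m_0(s)\le m\le p$,
$$\|P_uf\|_{s,m}\le\tfrac12\|f\|_{s,m}+C\|f\|_{L^1}. \tag{12}$$
Let $\chi$ be a cutoff equal to $1$ on $\{|x|\le R\}$, with derivatives bounded uniformly in $R\ge1$. Let $\nu\le\mu$ be a Frostman measure. Let $T_u$ be the operator of Section 2 built from $\chi$ and $\nu^{\otimes\ell}$. Then
$$P_uf=P_u\big((1-\chi)f\big)+\int L_{u,a}(\chi f)\,(\mu^{\otimes\ell}-\nu^{\otimes\ell})(da)+T_u^*f.$$

By (11), the first term has norm at most
$$C_s'\,\|f\|_{s,m}\int\big(\kappa+C\langle a\rangle/R\big)^m\,\mu^{\otimes\ell}(da),$$
where $C'_s$ does not depend on $m$ or $R$. Choose $m_0(s)>d+1$ such that $C_s'\kappa^{m_0(s)}<1/8$. For $R$ large, the first term is then at most $\|f\|_{s,m}/8$.

The second term has norm at most
$$C\|f\|_{s,m}\int\langle a\rangle^m\,(\mu^{\otimes\ell}-\nu^{\otimes\ell})(da).$$
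By **C1** and Lemma 1, we can choose $\nu$ so that this is also at most $\|f\|_{s,m}/8$.

The third term is supported in a fixed compact set. By **C3** and compactness, Theorem 1 applies to $T_u$. By duality, for some $\delta>0$,
$$\|T_u^*f\|_{s,m}\le C\|f\|_{H^{s-\delta}}\le\tfrac14\|f\|_{s,m}+C\|f\|_{L^1}.$$
The last inequality is obtained by separating high and low frequencies. This proves (12).

*3. Spectral gap.* If $\int f=0$, then (10) with $V=\langle\cdot\rangle$ gives $\|P_u^jf\|_{L^1}\le C\rho^j\|f\|_{s,m}$. Inserting this into (12) and iterating, we get
$$\|P_u^jf\|_{s,m}\le C\rho_1^j\|f\|_{s,m}$$
for some $\rho_1<1$, uniformly in $u$. So $R_u=(I-P_u)^{-1}$ is uniformly bounded on the functions of $\mathcal B_{s,m}$ with integral zero. Moreover, the iterates of a smooth compactly supported probability density converge in $\mathcal B_{s,m}$. Their limit is the density $f_u$ of $\pi_u$, and $\sup_u\|f_u\|_{s,m}<\infty$.

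*4. Differentiability.* We use the usual expansion on a scale of spaces with loss of regularity, as in Gouëzel and Liverani (2006) and Truquet (2020). Choose $m\ge r+d$ with $m\ge m_0(s+j)$ for all $j\le k+1$. Set $p=m+k+1$ and $\mathcal B_j=\mathcal B_{s+j,m+j}$. Define
$$f_u^{[0]}=f_u,\qquad f_u^{[j]}=R_u\sum_{i=1}^j\frac1{i!}P_u^{(i)}f_u^{[j-i]},\qquad1\le j\le k.$$
This makes sense because $P_u^{(i)}f$ has integral zero for $i\ge1$. By induction, $f_u^{[j]}$ is bounded in $\mathcal B_{k+1-j}$.

Expand $P_{u+h}f_u^{[j]}$ to order $k-j$. The polynomial terms cancel by construction, and
$$(I-P_{u+h})\sum_{j\le k}h^jf_u^{[j]}=O(|h|^{k+1})\quad\text{in }\mathcal B_0 .$$
Applying $R_{u+h}$, we obtain, uniformly in $u$ and $u+h$,
$$\Big\|f_{u+h}-\sum_{j\le k}h^jf_u^{[j]}\Big\|_{\mathcal B_0}\le C|h|^{k+1}.$$

The polynomials based at $u$ and $v$ thus differ by $O(|u-v|^{k+1})$ on the interval between $u$ and $v$. Their $j$-th derivatives differ there by $O(|u-v|^{k+1-j})$. It follows that each $u\mapsto f_u^{[j]}$ is Lipschitz, and that for $j<k$ it is differentiable with derivative $(j+1)f_u^{[j+1]}$.

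This proves the first assertion. It also proves (P3), since the norm of $\mathcal B_0$ dominates $\|\cdot\|_V$. The last assertion of the theorem follows from the Sobolev embedding.

*5. Local stationarity.* The invariance of $\pi_{i/n}$ under $Q_{i/n}$ gives
$$\pi_t^{(n)}-\pi_{t/n}=\sum_{i=1}^t\big(\pi_{(i-1)/n}-\pi_{i/n}\big)Q_{i/n}\cdots Q_{t/n}.$$
By (P3) and (10), the $i$-th term has $V$-norm at most $C\rho^{t-i}/n$. Together with the Lipschitz continuity of $u\mapsto\pi_u$, this gives (P2). $\square$

### 4.2 Consequence for kernel estimation

The bias computation of Truquet (2020, Section 4.3) uses only (P2) and (P3). Under the assumptions of Theorem 3, the local polynomial estimator of $\int f\,d\pi_u$ with degree $k-1$ and bandwidth $b$ therefore has bias $O(b^k+1/n)$, uniformly over measurable $|f|\le V$. For $|f|\le1$, (P1) gives a variance of order $1/(nb)$.

The probability $\pi_u(A)$ can thus be estimated with mean squared error $O(n^{-2k/(2k+1)})$, uniformly in $u$ and in the Borel set $A$. The order $k$ is no longer tied to the smoothness of the noise.

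## 5 Examples

The following observation produces long brackets. Suppose that, near $x$, a field $Y$ and a multiple $\psi Y$ of it are both linear combinations of the $Y_i$ with constant coefficients. Suppose also that $Y^j\psi(x)\ne0$ for some $j\ge1$.

Take $j$ minimal, and subtract a constant from $\psi$ so that $\psi(x)=0$. The field $Z=(\operatorname{ad}Y)^{j-1}(\psi Y)$ equals $\varphi Y$, where $\varphi=Y^{j-1}\psi$ vanishes at $x$. Since $[\varphi Y,\phi Y]=(\varphi\,Y\phi-\phi\,Y\varphi)Y$ for any function $\phi$, we get
$$(\operatorname{ad}Z)^iY(x)=\big(-Y^j\psi(x)\big)^i\,Y(x). \tag{13}$$
So, for every $i$, the vector $Y(x)$ lies in the span of the brackets of length $ij+1$.

### 5.1 Nonlinear autoregressive processes

Consider the model of order $d$
$$X_t=g(u,X_{t-d})+\sum_{j=1}^{d-1}b_j(u)X_{t-j}+\sigma(u)\varepsilon_t,\qquad u=t/n,$$
with smooth coefficients and $\sigma>0$. The state is $(X_{t-d+1},\dots,X_t)$. Primes denote derivatives of $g$ in its second variable.

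**E1** We have $|g(u,y)|\le b_d(u)|y|+C$ for a function $b_d\ge0$ with $\bar b=\sup_u\sum_{j\le d}|b_j(u)|<1$.

**E2** Either $\mu$ has full support, or $|g'(u,y)|\le b_d(u)$ for all $(u,y)$.

**Proposition 1.** *Assume **E1–E2**.*

1. *Suppose that $\{y:g'(u,y)g''(u,y)=0\}$ is countable for each $u$, that $\mu$ is not carried by a set of dimension zero, and that $\mathbb E|\varepsilon_1|^r<\infty$ for some $r\in(0,1]$. Then Theorem 2 applies with $V=\langle\cdot\rangle^r$.*
2. *Suppose that **C1** holds, that $\inf|g'|>0$, and that $g'$ and each of its derivatives in $(u,y)$ are bounded. Suppose also that at each $(u,y)$ some derivative $\partial_y^jg$ with $j\ge2$ is nonzero. Then Theorem 3 applies.*

**Proof of Proposition 1.** Choose $\kappa\in(0,1)$ with $\kappa^d\ge\bar b$, and use the norm $\max_{0\le j<d}\kappa^j|X_{t-j}|$ on the state. Then **E1** gives $|F|\le\kappa|x|+C(1+|a|)$, hence **B1**. In the second case of **E2**, the map $F(u,\cdot,a)$ is a contraction for this norm. In the first case, every open set can be reached in $d$ steps. So **B2** holds in both cases.

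Take $\ell=2d$, and regard $X_1,\dots,X_{2d}$ as functions of the initial state and of the noise values. The matrix $D_xG$ is invertible when $g'$ does not vanish along the block. The fields $Y_{d+1},\dots,Y_{2d}$ span $\mathbb R^d$, because the matrix $(\partial X_{d+i}/\partial a_{d+j})$ is triangular with diagonal $\sigma$.

Let $1\le t\le d$. One can change $X_t$ alone, and so leave the final state unchanged, by changing $a_t$ and compensating in $a_{t+1},\dots,a_{t+d}$. Differentiating, we get
$$Y_t-\sum_{j<d}b_jY_{t+j}=g'(u,X_t)\,Y_{t+d}.$$
Moreover, the field $Y_{t+d}$ leaves $X_{t+1},\dots,X_{t+d-1}$ unchanged and moves $X_{t+d}$ at speed $\sigma$. Hence
$$Y_{t+d}X_t=\sigma/g'(u,X_t)\ne0.$$
We can therefore apply (13) with $Y=Y_{t+d}$ and $\psi=g'(u,X_t)$, provided that some $\partial_y^jg(u,X_t)$ with $j\ge2$ is nonzero. This gives **C3** in the second assertion, where **C2** is immediate.

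For the first assertion, take a nonzero Frostman measure $\nu\le\mu$. Its support is uncountable. We can thus choose the noise values in $\operatorname{supp}\nu$, one after the other, so that $g'g''$ is nonzero at every $X_t$, $t\ge1$. By (13) with $j=1$, all blocks after the first are $(k_0,k_0)$-regular. This is **B3**. $\square$

The two statements of the introduction are the case $d=1$.

### 5.2 GARCH processes

The conditional variance of a GARCH$(1,1)$ process with innovations $e_t$ satisfies (1) with $\varepsilon_t=e_t^2$ and
$$F(u,x,a)=c_0(u)+A(u,a)x,\qquad A(u,a)=c_1(u)+c_2(u)a,$$
where the $c_i$ are smooth and positive.

**Proposition 2.** *Suppose that $\sup_u\mathbb E\,A(u,\varepsilon_1)^r<1$ for some $r\in(0,1]$, and that the law of $e_1$ is not carried by a set of dimension zero. Then Theorem 2 applies with $V=\langle\cdot\rangle^r$. If this law charges no set of dimension zero and $\sup A<1$ on $[0,1]\times\operatorname{supp}\mu$, then Theorem 3 applies.*

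**Proof of Proposition 2.** Assumption **B1** follows from the subadditivity of $x\mapsto x^r$. For each $u$, some $a\in\operatorname{supp}\mu$ satisfies $A(u,a)<1$, which gives **B2**. Sets of dimension zero are preserved by taking squares and square roots.

For $\ell=2$ and $A_i=A(u,a_i)$, we have
$$Y_1=\frac{c_2x}{A_1}\,\partial_x,\qquad Y_2=\frac{c_2(c_0+A_1x)}{A_1A_2}\,\partial_x.$$
These fields have the same linear span as $\partial_x$ and $x\partial_x$. By (13), every point is $(k,k)$-regular for all $k$. Under the additional hypothesis, **C2** is immediate. $\square$

### 5.3 The linear case

Let $\varepsilon_1=\sum_{j\ge1}d_j3^{-j}$, where the $d_j$ are independent symmetric signs, and let
$$F(u,x,a)=x/3+u+a.$$
The noise is bounded and Frostman. All the assumptions of Theorem 3 hold except **C3**.

**Proposition 3.** *In this model, $u\mapsto\pi_u$ is nowhere differentiable in total variation. Moreover, $Q_0^n(x,\cdot)$ and $\pi_0$ are mutually singular for all $x$ and $n$, so the stationary chain is not $\beta$-mixing.*

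**Proof of Proposition 3.** Write $e(y)=\exp(2\pi iy)$ and
$$\varphi(\xi)=\mathbb E\,e(\xi\varepsilon_1)=\prod_{j\ge1}\cos(2\pi3^{-j}\xi).$$
The Fourier transform of $\pi_0$ is $\hat\pi_0(\xi)=\prod_{t\ge0}\varphi(3^{-t}\xi)$. For $m\ge0$ we have $\varphi(3^m)=\varphi(1)$, and $|\varphi(1)|=0.371\ldots>1/3$. Hence $|\hat\pi_0(3^m)|=C|\varphi(1)|^m$ with $C>0$.

The law $\pi_u$ is the translate of $\pi_0$ by $3u/2$. If $|u-v|=3^{-m-1}$, testing against $e(3^my)$ gives
$$\|\pi_u-\pi_v\|_1\ge2C|\varphi(1)|^m.$$
The difference quotients are therefore unbounded at every $u$.

For the second assertion, put
$$S_M(y)=\frac1M\sum_{m=1}^Me\big(3^m(y-3^{-n}x)\big).$$
Under $Q_0^n(x,\cdot)$, the terms with $m\ge n$ form a stationary ergodic function of the digits of the noise, with mean $\varphi(1)^n$. Thus $S_M\to\varphi(1)^n\ne0$ almost surely.

On the other hand, $|\varphi(\xi)|\le1/2$ for every nonzero integer $\xi$. This gives
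$$|\hat\pi_0(3^m-3^{m'})|\le2^{-\min(m,m')}\qquad\text{for }m\ne m',$$
so $S_M\to0$ in $L^2(\pi_0)$. The two laws are mutually singular. $\square$

Nonlinearity does not help when the noise takes only two values. If $F=g(x)+a$ with $\sup|g'|\le\kappa<1/2$, the support of the invariant law is covered by $2^n$ intervals of length $C\kappa^n$ for every $n$. That law is then singular.

## 6 Appendix

**Lemma 1.** *Let $\mu$ be a probability on $\mathbb R$. There is an increasing sequence of compact sets $E_j$ such that $\mu|_{E_j}$ is $(1/j)$-Frostman and $\mathbb R\setminus\bigcup_jE_j$ has Hausdorff dimension zero.*

**Proof of Lemma 1.** Let $E_j$ be the set of $a\in[-j,j]$ such that $\mu((a-r,a+r))\le jr^{1/j}$ for all $r>0$. These sets are compact and increasing, and the Frostman bound for $\mu|_{E_j}$ is immediate.

Let $\gamma>0$. If $a$ belongs to no $E_j$, there are arbitrarily small $r$ with $\mu((a-r,a+r))>r^\gamma$. By Vitali's covering lemma, the set of such points has finite $\gamma$-dimensional Hausdorff measure. Since $\gamma$ is arbitrary, it has dimension zero. $\square$

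The next lemma is a stopping argument of a kind that is standard in fractal geometry.

**Lemma 2.** *Let $\lambda$ be a probability on an interval of length at most $1$, with $\lambda(I)\le C_0|I|^\alpha$ and $C_0\ge1$. Let $M=6/\alpha$ and $0<\tau\le1/(2C_0)$. Then $\lambda$ is the sum of a positive measure of mass at most $\tau$ and of finitely many positive multiples of probabilities $\lambda_i$. Each $\lambda_i$ is carried by an interval of length $r_i\in[\tau^M,\tau]$ and satisfies $\lambda_i(I)\le(|I|/r_i)^{\alpha/2}$ for all intervals $I$.*

**Proof of Lemma 2.** Suppose that the part $\lambda'$ not yet removed has mass greater than $\tau$. Then some interval of length $\tau$ has $\lambda'$-mass at least $\tau^2/2$.

Maximize $\lambda'(J)|J|^{-\alpha/2}$ over closed intervals with $0<|J|\le\tau$. This ratio is continuous in $J$ and is at most $C_0|J|^{\alpha/2}$, so the maximum is attained. The maximum is at least $\tau^2/2$. A maximizer $J$ therefore satisfies $|J|\ge\tau^M$ and $\lambda'(J)\ge\tau^5/2$.

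By maximality, the normalized restriction of $\lambda'$ to $J$ has the required property. Remove this restriction and repeat. The procedure stops after finitely many steps. $\square$

**Lemma 3.** *For each $\gamma\in(0,1]$ there are $k_*\ge1$, $\eta\in(0,\gamma)$ and $C$ with the following property. If $t_1,\dots,t_{k_*}$ are independent variables in $[-1,1]$ with $\mathbb P(t_j\in I)\le|I|^\gamma$ for all intervals $I$, then*
$$\big|\mathbb E\,e^{i\xi t_1\cdots t_{k_*}}\big|\le C|\xi|^{-\eta},\qquad\xi\ne0.$$

**Proof of Lemma 3.** We use the following special case of Proposition 3.2 of Bourgain and Dyatlov (2017), which is derived from Bourgain (2010, Theorem 7). There are $k_*$, $\eta>0$ and $C$, depending only on $\gamma$, such that
$$\Big|\int e^{i\xi t_1\cdots t_{k_*}}\,d\lambda_1\cdots d\lambda_{k_*}\Big|\le C|\xi|^{-\eta}$$
for all positive measures $\lambda_j$ on $[1/2,1]$ with $\lambda_j(I)\le|I|^\gamma$. We may decrease $\eta$ so that $\eta<\gamma$.

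Restrict the law of $t_j$ to $\pm[2^{-m_j-1},2^{-m_j}]$ and rescale it to $[1/2,1]$. The result is $2^{-\gamma m_j}$ times a measure of the above type. Summing over the signs and over $m_1,\dots,m_{k_*}\ge0$ gives the bound
$$C|\xi|^{-\eta}\sum_{m_1,\dots,m_{k_*}}2^{-(\gamma-\eta)(m_1+\dots+m_{k_*})}\le C'|\xi|^{-\eta}.\qquad\square$$
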